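# The discrete matrix Bochner problem and a matrix Leonard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the matrix weights on ℕ₀ whose orthogonal polynomials are eigenfunctions of a difference operator with eigenvalues tending to infinity. The size of the weight and the order of the operator are arbitrary, and no fullness hypothesis is made. We deduce a matrix analogue of Leonard's theorem: every weight with a dual family is a direct sum of explicit modifications of Charlier and Meixner weights, and every dual family is orthogonal. In the scalar case we solve the discrete Bochner–Krall problem for positive measures with infinite support.

## 1. Introduction

Leonard [Le] proved that the only scalar orthogonal polynomials with orthogonal duals are the Askey–Wilson polynomials and their special and limiting cases. Eijsvoogel, Morey and Román [EMR] extended duality to matrix orthogonal polynomials on $\mathbb N_0$. They related dual families to second order difference operators and constructed a Charlier-type example. We ask which weights can occur.

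To my knowledge, the best previous results are the following.

* **Differential operators.** Casper and Yakimov [CY] solved the matrix Bochner problem in order two, assuming a positive leading coefficient and a *full* algebra of operators. Fullness excludes genuine solutions (see arXiv:2503.22833 and its references). Castillo and Shapiro [CS] recently solved the scalar problem in all orders.
* **Scalar difference operators.** In order two, the positive solutions with infinite support are the Charlier and Meixner weights [La]. Askey asked in 1991 for higher order examples. These were constructed by Durán [D1, D2] and by Durán and de la Iglesia [DI], but their list was not known to be complete.
* **Matrix difference operators.** Only families of examples were known [ADR, EMR, B].

### Setting

A **weight** is a function $W$ from $\mathbb Z$ to the positive semidefinite $N\times N$ matrices which vanishes for $x<0$, is positive definite for all large $x$, and has finite moments. It is **strict** if $W(x)>0$ for all $x\in\mathbb N_0$, as in [EMR].

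We use column vectors, so our formulas are the conjugate transposes of those in [EMR]. Put
$$M=\mathbb C[x]^N,\qquad \langle f,g\rangle=\sum_x g(x)^*W(x)f(x).$$
Let $M_n$ be the space of polynomials of degree at most $n$, let $\Pi_n$ be the orthogonal projection onto it, and let $E_n=M_n\ominus M_{n-1}$. The columns of the monic orthogonal polynomial $P_n$ span $E_n$. Write $H_n=\sum_xP_n^*WP_n$.

A **difference operator** is a finite sum $D=\sum_{|k|\le r}A_k(x)\eta^k$ with matrix polynomial coefficients, where $\eta f(x)=f(x+1)$. It is *second order* if $r=1$. It is an **eigenoperator** of $W$ if
$$DP_n=P_n\Lambda_n\qquad(n\ge0)$$
for some matrices $\Lambda_n$. We call it

* **nondegenerate** if no number is an eigenvalue of infinitely many $\Lambda_n$;
* **proper** if all eigenvalues of $\Lambda_n$ tend to infinity in modulus.

Some such condition is necessary, because $D\oplus0$ is an eigenoperator of $W\oplus W'$ for every $W'$. A matrix polynomial is *unimodular* if its determinant is a nonzero constant.

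**Definition.** A weight $W$ is **pure** if there is a matrix polynomial $R$ with Hermitian coefficients and $\det R\not\equiv0$, such that all poles of $R^{-1}$ in $\mathbb C$ are simple and one of the following holds.

* **(C)** $W=Rw$ on $\mathbb N_0$, where $w=a^x/x!$ and $a>0$. The poles lie in $\mathbb N_0$.
* **(M)** $W=Rw$ on $\mathbb N_0$, where $w=c^x\Gamma(x+\beta)/x!$, $0<c<1$ and $\beta\in\mathbb R\setminus\mathbb Z$. The poles lie in $\mathbb N_0\cup(-\beta-\mathbb N_0)$.
* **(G)** $W=Rw$ for large $x$, where $w=c^x$ and $0<c<1$. The poles lie in $\mathbb Z$. For every $x\in\mathbb N_0$, the ranges of $W(x)$ and $c^xR(x)-W(x)$ meet only in $0$. In this case we put $\beta=1$.

The **type** of $W$ is $a$ in case (C), and $(c,\ \beta\bmod\mathbb Z)$ otherwise.

We consider decompositions
$$W=T^*(W_1\oplus\dots\oplus W_s)\,T,\qquad T\text{ unimodular},\quad W_j\text{ pure of distinct types}.\tag{1}$$
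Let $\pi_j=T^{-1}(0\oplus\dots\oplus I\oplus\dots\oplus0)T$ be the projection onto the $j$-th block. A finite-dimensional subspace of $M$ is **stable** if it is invariant under all the $\pi_j$ and all the $\Pi_n$.

### Results

**Theorem 1 (classification).** *For a weight $W$, the following are equivalent.*

* (a) *$W$ has a proper eigenoperator.*
* (b) *$W$ has a nondegenerate eigenoperator, and $M$ is dense in $L^2(W)$.*
* (c) *$W$ has the form (1), and for all large $n$ the space $E_n$ lies in a stable subspace of dimension at most $N^2$.*

*In that case the $\pi_j$ are determined by $W$ and commute with every nondegenerate eigenoperator.*

The second condition in (c) only restricts how different types are glued together. It is automatic when $s=1$ or $T$ is constant.

**Theorem 2 (scalar eigenvalues).** *A weight has an eigenoperator with $\Lambda_n=\lambda_nI$ and $\lambda_n$ nonconstant if and only if it has the form (1) with $T$ constant.*

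Next let $W$ be strict. If $(P_n)$ has a dual family in the sense of [EMR, §3], then $P_n(0)$ is invertible, and $\Phi_y(n)=P_n(y)P_n(0)^{-1}$ satisfies
$$J_1(y)\Phi_{y+1}(n)+J_0(y)\Phi_y(n)+J_{-1}(y)\Phi_{y-1}(n)=\Phi_y(n)\rho(n)\qquad(y,n\in\mathbb N_0).\tag{2}$$
Here $J_1(y)$ is invertible, $J_{-1}(0)=0$, and $\rho$ is a rational matrix function. Equation (2) is the three-term recurrence of the dual family. It is the only part of the definition that we use.

**Theorem 3 (matrix Leonard theorem).** *Let $W$ be a strict weight satisfying (2). After a constant change of basis, $W$ is a direct sum of weights of the two forms*
$$L(x)^*L(x)\,\frac{a^x}{x!},\qquad\qquad R(x)\,\frac{c^x\,\Gamma(x+\beta)}{x!},$$
*where $L$ is unimodular, and both $R$ and $(x+\beta)_kR^{-1}$ are matrix polynomials for some $k$. Moreover, the dual orthogonality relations hold:*
$$\sum_{n\ge0}P_n(x)H_n^{-1}P_n(y)^*=\delta_{xy}\,W(x)^{-1}.\tag{3}$$

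In the general theory of [EMR], relation (3) required additional decay and density hypotheses.

**Theorem 4 (discrete Bochner–Krall problem).** *Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments. Its orthogonal polynomials are eigenfunctions of a nonscalar difference operator if and only if the following holds. Up to a positive factor and a substitution $x\mapsto x_0+px$ with $p\in\mathbb Z\setminus\{0\}$, the measure $\mu$ is carried by $\mathbb N_0$ and its masses are given by one of*
$$\frac{a^x}{x!}\prod_{f\in F}(x-f),\qquad \frac{c^x\Gamma(x+\beta)}{x!}\prod_{f\in F}(x-f)\prod_{f\in F'}(x+\beta+f),\qquad \mathbf 1_{x\notin F}\;c^x\prod_{f\in F''}(x-f).$$
*Here $a>0$, $0<c<1$, $\beta\in\mathbb R\setminus\mathbb Z$, and the sets $F,F'\subset\mathbb N_0$ and $F''\subset\mathbb Z$ are finite.*

Measures of these kinds were constructed in [D1, DI, D2]. What is new is that there are no others. For positive measures with infinite support, this confirms Durán's guess [D3] that Krall–Charlier and Krall–Meixner measures carry no extra continuous parameters.

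Finally, we solve the gluing condition explicitly for classical blocks of distinct types. Let $w_1,\dots,w_N$ be Charlier or Meixner weights on $\mathbb N_0$. Their monic polynomials satisfy
$$xp^j_m=p^j_{m+1}+b_j(m)p^j_m+a_j(m)p^j_{m-1},$$
where $a_j,b_j$ are polynomials and $a_j(0)=0$. Put $p^j_m=0$ for $m<0$. Given integers $k_1,\dots,k_N$, set
$$B(m)=\operatorname{diag}\,b_j(m-k_j),\qquad C(m)=\operatorname{diag}\,a_j(m-k_j).$$
Call an invertible constant matrix $Q$ *admissible* if, for all $m$,
$$Q_{ji}=0\ \text{ if }k_i<k_j,\qquad (Q^{-1}B(m)Q)_{ji}=0\ \text{ if }k_i-k_j\ge2,\qquad (Q^{-1}C(m)Q)_{ji}=0\ \text{ if }k_i-k_j\ge3.$$
Then $L_Q=\big(Q_{ji}\,p^j_{k_i-k_j}(x)\big)_{j,i}$ is block triangular and unimodular.

**Theorem 5.** *If $Q$ is admissible, then $L_Q^*\operatorname{diag}(w_j)L_Q$ has a proper second order eigenoperator. Conversely, suppose that the $w_j$ have distinct types, $T$ is unimodular, and $T^*\operatorname{diag}(w_j)T$ has a proper eigenoperator of any order. Then $T=L_QT_0$ for some integers $k_j$, some admissible $Q$ and a constant matrix $T_0$.*

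For $N=2$ and $k=(0,1)$ this gives the Charlier and Meixner examples of [B]. For $k=(0,2)$ and Charlier parameters $a$ and $a+2$, the matrix $B(m)$ is scalar, and we obtain examples with quadratic $L_Q$.

**Scope.** Finite supports and nonlinear lattices are not treated. As in [CY], we do not list which modifications of classical weights have an operator of order exactly two. Thus the converse to Theorem 3 is proved, in Theorem 2, only when higher order is allowed.

**Method.** An eigenoperator forces every invariant sesquilinear form on $M$ to come from a matrix polynomial. Any superfluous zero, pole or Gamma factor of $W$ would produce an invariant form that does not. A scalar differential instance of this idea, applied to a residue functional, appears in [CS]. The commutator criterion in Lemma 2.1 goes back to [DG] and [CY]. The factorization in Section 4 is the bispectral Darboux method of [BHY].

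We use the following standard fact [PWZ].

**(HI)** Nonzero sequences with rational consecutive ratios, no two of which have a rational quotient, are linearly independent over $\mathbb C(n)$ as germs at infinity.

## 2. Four lemmas

Let $X$ be multiplication by $x$, and put $\operatorname{ad}S=SX-XS$.

**Lemma 2.1.** *A linear map $S:M\to M$ has the form $\sum_{|k|\le r}A_k\eta^k$ if and only if $\prod_{|k|\le r}(\operatorname{ad}-k)S=0$. Each term $A_k\eta^k$ is obtained by applying a polynomial in $\operatorname{ad}$ to $S$. If such an $S$ has an adjoint $S^*:M\to M$ with respect to two weights, then $S^*$ is a difference operator.*

*Proof.* The equation $\operatorname{ad}S=kS$ says that $SX=(X+k)S$. This is equivalent to $S=A\eta^k$, where $A$ records the action of $S$ on constants. Lagrange interpolation gives the first two claims. The third follows from $(\operatorname{ad}S)^*=-\operatorname{ad}S^*$. ∎

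If a difference operator does not raise degrees, its matrix on $M_n/M_{n-1}$ is polynomial in $n$, by the binomial theorem. So for an eigenoperator $D$,
$$\chi(n,\lambda)=\det(\lambda-\Lambda_n)$$
is a polynomial. If $D$ is nondegenerate, each $\lambda$ is an eigenvalue of at most $\deg_n\chi$ of the $\Lambda_n$.

Since $D$ preserves every $E_n$, it has an adjoint $D^*$, which is again an eigenoperator. Let $\mathcal A$ be the unital algebra generated by $X$, $D$ and $D^*$. By Lemma 2.1, $\mathcal A=\bigoplus_k\mathcal A_k$, where $\mathcal A_k$ consists of the elements of the form $A\eta^k$. Also $\mathcal A_k^*=\mathcal A_{-k}$.

A sesquilinear form $\mathsf B$ is **invariant** if $\mathsf B(uf,g)=\mathsf B(f,u^*g)$ for all $u\in\mathcal A$.

**Lemma 2.2 (rigidity).** *Let $D$ be nondegenerate. Let $M'$ be an $\mathcal A$-module in which each element is killed by a nonzero polynomial in $D$. Then every invariant form on $M'\times M$ equals $\langle\pi f,g\rangle$ for a unique $\mathcal A$-linear map $\pi:M'\to M$.*

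*Proof.* Let $q(D)f=0$ with $q\ne0$. For large $n$ the operator $q(D)^*$ is invertible on $E_n$, so $\mathsf B(f,E_n)=0$. Hence $\mathsf B(f,\cdot)$ is represented by a unique $\pi f\in M$. Uniqueness and invariance give $\pi u=u\pi$. ∎

When $M'=M$, the map $\pi$ commutes with $X$, so it is a matrix polynomial.

**Lemma 2.3.** *If $W$ has a proper eigenoperator, then $M$ is dense in $L^2(W)$.*

*Proof.* By Cayley–Hamilton, $I=\sum_{i=1}^Nc_i(n)\Lambda_n^i$ for large $n$, with $c_i(n)\to0$. Hence $\sum_{i=1}^N(D^i)^*D^i$ is proper, and we may assume that $D=D^*$. Let $e_\lambda$ be its eigenprojections.

Call $\lambda$ and $\mu$ *adjacent* if $\chi(n,\lambda)=\chi(n+l,\mu)=0$ for some $n\in\mathbb C$ and some integer $l$ with $|l|\le2$. Each number is adjacent to boundedly many others, and $e_\lambda X^2e_\mu=0$ unless $\lambda,\mu$ are adjacent.

The adjacent pairs lie on an algebraic curve. Remove all factors $\lambda-\mu$ from its equation. This gives a polynomial $\Psi=\sum\Psi_{ij}\lambda^i\mu^j$ that vanishes on adjacent pairs with $\lambda\ne\mu$ and satisfies $\Psi(\lambda,\lambda)\not\equiv0$. Therefore
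$$G:=\sum\Psi_{ij}D^iX^2D^j=\sum_\lambda\Psi(\lambda,\lambda)\,e_\lambda X^2e_\lambda$$
is a difference operator.

Let $\delta$ be a vector function supported at one large integer $y$. Let $h=\sum h_\lambda$, with $h_\lambda\in e_\lambda M$, be its projection onto the closure $\overline M$. The functional $f\mapsto\langle Gf,\delta\rangle$ involves only finitely many values of $f$, all at points where $W>0$. So it is bounded, which means that
$$\sum_\lambda|\Psi(\lambda,\lambda)|^2\,\|e_\lambda X^2h_\lambda\|^2<\infty .$$
The eigenvalues tend to infinity, so the factors $|\Psi(\lambda,\lambda)|^2$ can be dropped. By Cauchy–Schwarz,
$$\sum\|Xh_\lambda\|^2=\sum\langle e_\lambda X^2h_\lambda,h_\lambda\rangle<\infty .$$
Each $Xh_\lambda$ is orthogonal to all but boundedly many of the others. Thus $\sum Xh_\lambda$ converges, and $xh\in\overline M$.

For $f\in M$ we have $\langle(x-y)h,f\rangle=\langle\delta,(x-y)f\rangle=0$. So $(x-y)h=0$. Now $h-\delta$ is supported at $y$ and orthogonal to the constants, whence $\delta=h\in\overline M$.

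Finally, if $g\perp M$, then $Wg$ has finite support and zero moments. Hence $Wg=0$. ∎

**Lemma 2.4 (Pearson equations).** *Suppose that $M$ is dense. If $u=A\eta^k\in\mathcal A$ and $u^*=\tilde A\eta^{-k}$, then*
$$W(x)A(x)=\tilde A(x+k)^*\,W(x+k)\qquad(x\in\mathbb Z).\tag{4}$$

*Proof.* Property (4) is preserved by linear combinations, products and adjoints. So it suffices to treat the terms of $D$.

Let $\delta,\delta'$ be supported at the large integers $x+k$ and $x$ respectively. Since $D$ commutes with $\Pi_n$,
$$\langle D\Pi_n\delta,\delta'\rangle=\langle\delta,D^*\Pi_n\delta'\rangle.$$
By density, $\Pi_n\delta\to\delta$ and $\Pi_n\delta'\to\delta'$ at every point where $W>0$. Letting $n\to\infty$ gives (4) for large $x$.

So the difference of the two sides of (4) has finite support. It has zero moments because $u^*$ is the adjoint of $u$. Hence it vanishes. ∎

## 3. The form of the weight

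In this section we assume (b) of Theorem 1 and prove (1).

### Step 1. Splitting into simple blocks

Put $\mathcal H_x=\mathbb C^N/\ker W(x)$, and let $\mathcal H=\bigoplus_x\mathcal H_x$ be the algebraic direct sum. By (4), $\mathcal A$ acts on $\mathcal H$ and on $\prod_x\mathcal H_x$, and the action on $\mathcal H$ respects adjoints.

A submodule of $\mathcal H$ is $X$-invariant, so it is the sum of its fibres. The fibrewise orthogonal projection $Z$ onto it commutes with $\mathcal A$. By (4), the form $\langle Zf,g\rangle$ on $M\times M$ is invariant. Lemma 2.2 and density show that $Z$ is induced by a matrix polynomial $\pi$ commuting with $\mathcal A$. This $\pi$ is idempotent, so it has constant rank.

It follows that $\mathcal H$ is an orthogonal sum of at most $N$ simple modules. The corresponding idempotents split $M$ into free $\mathbb C[x]$-modules. Choosing bases of these gives a unimodular change of basis that makes $W$ and $\mathcal A$ block diagonal.

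Each block inherits Lemma 2.2 and equation (4). In Steps 2–4 we work in one block, so **$\mathcal H$ is simple**.

### Step 2. The weight is hypergeometric

Fix a large integer $x_0$. Then $\mathcal H_{x_0}=\mathbb C^N$ is a simple $\mathcal A_0$-module. By Burnside's theorem, evaluation at $x_0$ maps $\mathcal A_0$ onto the full matrix algebra. Hence $\mathcal A_0$ spans all rational matrices over $\mathbb C(x)$. Simplicity also gives $\mathcal A_1\ne0$.

A matrix polynomial commuting with $\mathcal A_0$ and $\mathcal A_1$ is therefore a constant scalar. By Lemma 2.2,
$$\text{every invariant form on }M\times M\text{ is a multiple of }\langle\cdot,\cdot\rangle.\tag{5}$$

By (4) with $k=0$, the matrix $WAW^{-1}$ is rational for large $x$ whenever $A\in\mathcal A_0$. The same then holds for every constant $A$. Taking matrix units shows that all products $W_{ij}(W^{-1})_{kl}$ are rational. So $W/W_{11}$ is rational.

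By (4) with $k=1$, the ratio $W_{11}(x+1)/W_{11}(x)$ is rational too. Its limit is less than $1$, since otherwise $W_{11}$ would decay at most like a power.

Thus $W$ agrees at all large integers with a meromorphic function
$$\mathcal W(z)=R_0(z)\,c^z\,\frac{\prod_{i=1}^p\Gamma(z+\alpha_i)}{\prod_{j=1}^q\Gamma(z+\gamma_j)}.$$
Here $R_0$ is an invertible rational matrix and $c>0$. Either $p<q$, or $p=q$ and $c<1$. Absorbing rational factors into $R_0$, we may assume that $\alpha_i-\gamma_j\notin\mathbb Z$. The number $\sum\alpha_i-\sum\gamma_j$ is real, because the ratio above is real. The function $\mathcal W$ decays exponentially to the right in horizontal strips.

Write $A^\#(z)=A(\bar z)^*$. After division by the scalar factor of $\mathcal W$, equation (4) becomes a rational identity. So it extends to
$$\mathcal W(z)A(z)=\tilde A^\#(z+k)\,\mathcal W(z+k).\tag{6}$$

### Step 3. Gamma factors and poles

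For a coset $\Xi\in\mathbb C/\mathbb Z$, let
$$m=\#\{j:-\gamma_j\in\Xi\}-\#\{i:-\alpha_i\in\Xi\}.$$
Define
$$\mathsf B_\Xi(f,g)=\sum_{x\in\Xi}\operatorname*{Res}_{z=x}\ (z-x)^{-m}g^\#(z)\mathcal W(z)f(z).$$
The terms vanish far to the left and decay exponentially to the right. The form is invariant by (6). So by (5) it equals $\kappa\langle\cdot,\cdot\rangle$ for some $\kappa$.

Write $\mathcal W(z)=\sum_i\mathcal W_i(x)(z-x)^i$ near $x$. Taking $g$ constant gives
$$\sum_{x\in\Xi}\sum_{i\ge0}\mathcal W_{m-1-i}(x)\frac{f^{(i)}(x)}{i!}=\kappa\sum_{x\in\mathbb Z}W(x)f(x)\qquad(f\in M).\tag{7}$$

We may compare coefficients in (7). Indeed, suppose that $\sum_{x,i}c_{x,i}f^{(i)}(x)=0$ for all polynomials $f$, where $i$ is bounded, $x$ runs over finitely many sets $\xi+\mathbb N_0$, and $c_{x,i}$ decays exponentially. Then $\sum c_{x,i}t^ie^{tx}$ is analytic for $\operatorname{Re}t<\varepsilon$ and has zero Taylor series at $0$. So it vanishes. Its Laplace transform over $t<0$ is the meromorphic function $\sum c_{x,i}(-1)^ii!\,(x-z)^{-i-1}$, and therefore all $c_{x,i}=0$.

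Hence, on $\Xi$, we have $\mathcal W_i=0$ for $i<m-1$ and $\mathcal W_{m-1}=\kappa W$, where $W=0$ off $\mathbb Z$. Far to the right, $\mathcal W$ is holomorphic and invertible. This leaves two possibilities.

* $m=1$ and $\Xi=\mathbb Z$. Then $\kappa=1$, and $\mathcal W$ is holomorphic and equal to $W$ at every integer.
* $m\le0$. Then $\kappa=0$, and the poles of $\mathcal W$ in $\Xi$ have order at most $-m$.

Consequently $(p,q)$ is $(0,1)$, $(1,1)$ or $(0,0)$, and $\gamma_1\in\mathbb Z$ when $q=1$. This gives $\mathcal W=Rw$, with $R$ a matrix polynomial and
$$w(z)=\frac{c^z}{\Gamma(z+1)},\qquad \frac{c^z\,\Gamma(z+\beta)}{\Gamma(z+1)},\qquad c^z$$
in the three cases respectively. In the second case we choose $\beta\in\alpha_1+\mathbb Z$ so negative that all poles of $\mathcal W$ lie in $-\beta-\mathbb N_0$. It is real and not an integer. The coefficients of $R$ are Hermitian, because $R(x)$ is Hermitian at large integers.

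In the third case put $U=\mathcal W-W$ on $\mathbb Z$. It satisfies (4), so $\bigoplus_x\ker U(x)$ is $\mathcal A$-invariant. Its image in $\mathcal H$ is nonzero, hence is all of $\mathcal H$. So $\ker U(x)+\ker W(x)=\mathbb C^N$ for all $x$. Taking orthogonal complements gives the range condition in (G).

In all three cases we therefore have
$$\ker\mathcal W(x)\subset\ker W(x)\qquad(x\in\mathbb Z).\tag{8}$$

### Step 4. Zeros

Let $\sigma(z)=e^{2\pi iz}-1$. The matrix $\sigma\mathcal W^{-1}$ has finitely many poles. We claim that it has none.

Let $M'$ be the space of rational vectors $f$ that can be written, near every point of $\mathbb C$, as
$$f=f_1+\sigma\mathcal W^{-1}f_2\qquad\text{with }f_1,f_2\text{ holomorphic}.$$
By (6) and the periodicity of $\sigma$, the space $M'$ is an $\mathcal A$-module. The quotient $M'/M$ is finite-dimensional, so Lemma 2.2 applies to $M'$.

For $x\in\mathbb Z$, let $\varepsilon f(x)\in\mathcal H_x$ be the class of $f_1(x)$. This is well defined by (8), because $\mathcal W(x)f_1(x)=(\mathcal Wf)(x)$. By (6), the map $\varepsilon$ is $\mathcal A$-linear. Hence $\langle\varepsilon f,g\rangle$ is an invariant form on $M'\times M$ extending the inner product.

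Lemma 2.2 now gives a $\mathbb C[x]$-linear retraction $\pi:M'\to M$. If $f\in M'$ has denominator $r$, then $r\,\pi f=\pi(rf)=rf$. So $f\in M$, and $M'=M$. But the principal part of any column of $\sigma\mathcal W^{-1}$ at any point belongs to $M'$. This proves the claim.

Thus $(\sigma/w)R^{-1}$ is entire. The zeros of $\sigma/w$ are simple. In the three cases they form the sets $\mathbb N_0$, $\mathbb N_0\cup(-\beta-\mathbb N_0)$ and $\mathbb Z$. So **each block is pure**.

### Step 5. Collecting blocks

In (M) we may replace $(\beta,R)$ by $(\beta-1,(x+\beta-1)R)$. Hence a direct sum of pure weights of one type is pure. Grouping the blocks by type gives (1), and the $\pi_j$ commute with $D$.

For large $x$, the matrix $W\pi_j$ is a polynomial times the scalar weight of the $j$-th type. By (HI), the decomposition $W=\sum_jW\pi_j$ is unique. So the $\pi_j$ depend only on $W$.

## 4. Pure weights are bispectral

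We recall some facts from [KLS, Ch. 9]. The shifted Charlier and Meixner weights on the integers $x\ge k$ are
$$w_k(x)=\frac{a^x}{(x-k)!},\qquad w_{\alpha,k}(x)=\frac{c^x\Gamma(x+\alpha)}{(x-k)!}\quad(\alpha+k>0).$$
For their monic polynomials, the series $\sum p_n(x)t^n/n!$ equals respectively
$$e^{-at}(1+t)^{x-k},\qquad \Big(1+\frac t{1-c}\Big)^{x-k}\Big(1+\frac{ct}{1-c}\Big)^{-x-\alpha}.\tag{9}$$
The recurrence coefficients are polynomials in $n$. So are the coefficient of $x^{n-i}$ in $p_n$, for fixed $i$, and the ratio $h_n/h_{n-1}$ of squared norms.

There is a second order difference operator $\mathcal N$ with $\mathcal Np_n=np_n$. The raising and lowering parts of $X$ are linear combinations of $[\mathcal N,X]$ and $[\mathcal N,[\mathcal N,X]]$, so they are difference operators as well.

Below, "rational" means equal to a rational function of $n$ for all large $n$. Linear algebra over $\mathbb C(n)$ commutes with specialization at all large $n$. A polynomial is "sufficiently divisible" if it is a multiple of a suitable fixed nonzero polynomial, which vanishes at all exceptional $n$.

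**Proposition 4.1.** *Let $W$ be pure. There is a shifted classical weight $\omega$ of the same type, with monic polynomials $p_n$ and squared norms $h_n$, such that:*

1. *$P_n=\sum_{l=0}^dp_{n-l}\,C_l(n)$ with $d$ fixed and $C_l$ rational;*
2. *$H_n/h_n$ is rational;*
3. *for each $l\in\mathbb Z$ and each rational matrix $\Theta$, the map $P_nv\mapsto P_{n+l}\,\phi(n)\Theta(n)v$ is a difference operator whenever $\phi$ is sufficiently divisible.*

*Proof.* For large $k$ put
$$q=x(x-1)\cdots(x-k+1)\cdot(x+\beta)_k,\qquad \omega=w_{\beta+k,k}.$$
In case (C), omit the factor $(x+\beta)_k$ and take $\omega=w_k$. Then $S=qR^{-1}$ is a matrix polynomial, and $WS=\omega I$ on $\mathbb Z$. In case (G) this uses $\ker R(x)\subset\ker W(x)$, which follows from the range condition.

Hence $\langle f,Sh\rangle=\langle f,h\rangle_\omega$ for $f,h\in M$. Take $d\ge\max(\deg R,\deg S)$. Then every $f\in E_n$ has the form
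$$f=\sum_{l=0}^dp_{n-l}\,v_l,\qquad v_l\in\mathbb C^N.$$
To prove part 1, we show that $f\perp M_{n-1}$ is a linear system for the $v_l$ with rational coefficients.

*Orthogonality to $SM\cap M_{n-1}$.* If $\deg Sh<n$, then $\deg h\le n+d$, because $qh=RSh$. So the condition is that $\langle f,h\rangle_\omega=0$ for all $h=\sum_{|l|\le d}p_{n+l}v'_l$ with $\deg Sh<n$. This is a rational system by the facts recalled above.

*The remaining conditions.* The quotient $M/SM$ is killed by the squarefree polynomial $q$. So it is spanned by finitely many vectors
$$g=\frac{S(x)v}{x-\xi},\qquad q(\xi)=0,\quad S(\xi)v=0.$$
For large $n$, these vectors and $SM\cap M_{n-1}$ span $M_{n-1}$. Note that $Rg=rv$, where $r=q/(x-\xi)$. We claim that $Wg$ is a scalar polynomial times $w'v$, with $w'$ as follows.

* In case (C), take $w'=w_0$.
* In case (M), $r$ is divisible by one of the two factors of $q$. So we may take $w'=w_{\beta+k,0}$ or $w'=w_{\beta,k}$.
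* In case (G), put $U=c^xR-W$. The identities $SR=qI$ and $R(\xi)g(\xi)=r(\xi)v$ give $\ker S(\xi)=\operatorname{ran}R(\xi)=\operatorname{ran}W(\xi)\oplus\operatorname{ran}U(\xi)$. We may assume that $v$ lies in one summand. Then $W(\xi)g(\xi)$ is $r(\xi)c^\xi v$ or $0$ respectively. Hence $Wg=rw'v$, with $w'=c^x\mathbf 1_{x\ge-k}=w_{k+1,-k}$ or $w'=c^x\mathbf 1_{x\ge k}=w_{1-k,k}$.

In every case, (9) shows that the generating function for $\omega$ is $(1+\kappa t)^{-j}$ times the one for $w'$, with $\kappa>0$ and $j\in\mathbb N$. By orthogonality with respect to $w'$, the series $\sum_n\langle p_nv',g\rangle t^n/n!$ is $(1+\kappa t)^{-j}$ times a polynomial. So for large $n$ and every $v'$, the number $\langle p_nv',g\rangle$ is $n!(-\kappa)^n$ times a polynomial in $n$. After division by $n!(-\kappa)^n$, the condition $\langle f,g\rangle=0$ is rational. This proves part 1.

Part 3 holds for the family $p_nI$, using $\mathcal N$ and the raising and lowering operators. So by part 1,
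$$K:\ p_nv\mapsto\psi(n)P_nv$$
is a difference operator for some real polynomial $\psi\ne0$. Its adjoint with respect to $\omega I$ and $W$ is
$$K^*:\ P_nv\mapsto\psi(n)h_n^{-1}p_nH_nv.$$
This is a difference operator by Lemma 2.1. Since $K^*K$ does not raise degrees, $\psi(n)^2H_n/h_n$ is a polynomial. This proves part 2.

Part 3 for $P_n$ follows by composing the corresponding maps for $p_nI$ with $K$ on the left and $K^*$ on the right. ∎

The pair $K,K^*$ exhibits every pure weight as a bispectral Darboux transform of a scalar classical weight times $I$.

## 5. Proofs of Theorems 1 and 2

Lemma 2.3 gives (a)⇒(b). By Section 3, in the other two implications we may assume (1).

Let $P^j_n$ and $h^j_n$ be the data of Proposition 4.1 for $W_j$. Let $\hat E_n$ be the span of the columns of $T^{-1}\bigoplus_jP_n^j$, and let $\hat M_n=\bigoplus_{m\le n}\hat E_m$. For $d\ge\max(\deg T,\deg T^{-1})$,
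$$\hat M_{n-d}\subset M_n\subset\hat M_{n+d},\qquad E_n\subset\sum_{|l|\le d}\hat E_{n+l},\qquad \hat E_n\subset\sum_{|l|\le d}E_{n+l}.\tag{10}$$
Call a sequence of subspaces of $\sum_{|l|\le e}\hat E_{n+l}$, with $e$ fixed, *rational* if it has a spanning set with rational coordinates in these columns. By Proposition 4.1(1), $M_n\ominus\hat M_{n-d}$ is rational.

**Lemma 5.1.** *Suppose that, for large $n$, the spaces $E_n$ lie in stable subspaces of bounded dimension. Let $Y_n$ be the smallest stable subspace containing $\hat E_n$. Then $Y_n$ is rational, and the orthogonal projection $Z_n$ onto it has a rational matrix.*

*Proof.* Let $\langle\cdot,\cdot\rangle_n$ be the inner product obtained by dividing each $W_j$ by $h^j_n$. By Proposition 4.1(2), it is rational on $\sum_{|l|\le e}\hat E_{n+l}$ for every fixed $e$. Let $\Pi'_n$ be the projection onto $M_n$ that is orthogonal for $\langle\cdot,\cdot\rangle_n$. It is the identity on $\hat M_{n-d}$, is zero on $\hat E_m$ for $m>n+d$, and has a rational matrix in between.

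Let $Y$ be finite-dimensional and invariant under the $\pi_j$. Then $Y^\perp$ is the same for all these inner products. Invariance of $Y$ under $\Pi_n$, and invariance under $\Pi_n'$, are each equivalent to
$$M_n=(M_n\cap Y)\oplus(M_n\cap Y^\perp).$$
So $Y_n$ is generated from $\hat E_n$ by the $\pi_j$ and the $\Pi'_m$.

By (10), $\dim Y_n$ is bounded. Hence words of bounded length suffice, and only the $\Pi'_m$ with $|m-n|$ bounded matter. Thus $Y_n$ is rational. Computing $Z_n$ with the inner product $\langle\cdot,\cdot\rangle_n$ shows that it is rational too. ∎

**(c)⇒(a).** Let $\phi$ be the square of a nonconstant, sufficiently divisible real polynomial. For large $n_0$ put
$$D=\sum_{n\ge n_0}\phi(n)Z_n .$$
Each $Z_n$ commutes with all the $\pi_j$ and $\Pi_m$. So $D$ preserves each $E_m$. On each block it is a finite sum of maps as in Proposition 4.1(3). Hence $D$ is an eigenoperator.

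Since $Y_n\supset\hat E_n$, (10) gives
$$\langle Df,f\rangle\ge\min_{|n-m|\le d}\phi(n)\,\|f\|^2\qquad(f\in E_m,\ m\text{ large}).$$
So $D$ is proper.

**(b)⇒(c).** The generalized eigenspaces of $D$ are stable and have bounded dimension. So Lemma 5.1 applies, and $Y_n$ exists for all $n\ge0$.

Put $\tilde Y_n=\sum_{m\le n}Y_m$. For a fixed $e$ and large $n$, this equals $\hat M_n+\sum_{n-e\le m\le n}Y_m$. By rationality, $\dim\tilde Y_n=Nn+\text{const}$ for large $n$.

So $M$ is the orthogonal sum of the stable subspaces $\tilde Y_m\ominus\tilde Y_{m-1}$, and all but finitely many of them have dimension $N$. The space $E_n$ is the sum of its intersections with them. It meets at most $N$ of them, and for large $n$ it meets no exceptional one. This gives the bound $N^2$.

The last assertion of Theorem 1 was proved in Step 5. ∎

**Proof of Theorem 2.** If $T$ is constant, apply Proposition 4.1(3) to every block, with $l=0$, $\Theta=I$ and a common nonconstant $\phi$.

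Conversely, $\lambda_n$ is a nonconstant polynomial in $n$, so Theorem 1 applies. For large $n$, the space $E_n$ is a full eigenspace of $D$. Hence $\deg(\pi_jP_n)\le n$. Since $P_n$ is monic, $\pi_j$ is constant. Purity is preserved by unimodular congruence, so a constant basis adapted to the $\pi_j$ gives (1) with constant $T$. ∎

## 6. Proof of Theorem 3

Let $J$ be the operator on sequences given by the left side of (2). Define $D:M\to M$ by $DP_n=P_n\Lambda_n$, where $\Lambda_n=P_n(0)^{-1}\rho(n)P_n(0)$. Then $Df=Jf$ on $\mathbb N_0$, so $D$ is a difference operator by Lemma 2.1. An eigenvector of $J$ is determined by its value at $0$, so $D$ is nondegenerate.

By (2), $\Phi_y=\sum_{i\le y}C_{y,i}\,\rho^i$ with constant matrices $C_{y,i}$. In particular each $\Phi_y$ is rational in $n$.

**$D$ is proper.** Let $\mathbb K$ be the field of Puiseux series in $1/n$. Let $\mathbb B\subset\mathbb K^N$ be the sum of the generalized eigenspaces of $\rho$ for the eigenvalues of degree at most $0$ in $n$. We must show that $\mathbb B=0$.

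Call a sequence in $\mathbb K^N$, indexed by $y\in\mathbb N_0$, *bounded* if the degrees of its entries are bounded above. For $\theta\in\mathbb B$, Cayley–Hamilton shows that the vectors $\rho^i\theta$ have bounded degree. So $(\Phi_y\theta)_y$ is bounded, and so is $(y\Phi_y\theta)_y$.

As sequences in $y$, the $3N$ columns of $\Phi(n+1),\Phi(n),\Phi(n-1)$ are linearly independent at every integer $n\ge1$. Hence they are independent over $\mathbb C(n)$ and over $\mathbb K$. So the three-term recurrence
$$y\,\Phi_y(n)=\Phi_y(n+1)A(n)+\Phi_y(n)A'(n)+\Phi_y(n-1)A''(n)$$
has rational coefficients. The matrix $A(n)=P_{n+1}(0)P_n(0)^{-1}$ is invertible.

On the $\mathbb K$-span of these columns, $J$ acts as $\rho(n+1)\oplus\rho(n)\oplus\rho(n-1)$. The bounded sequences in this span form a $J$-invariant subspace. Since $J$ does not raise degrees in $n$, its eigenvalues on that subspace have degree at most $0$. Applying this to $(y\Phi_y\theta)_y$ and comparing dimensions gives
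$$A(n)\,\mathbb B(n)=\mathbb B(n+1).$$

So the minimal field of definition of $\mathbb B$, a finite extension of $\mathbb C(n)$, is invariant under $n\mapsto n+1$. Its branch points in $\mathbb C$ form a finite translation-invariant set, so there are none. The field is therefore $\mathbb C(n)$.

The characteristic polynomial of $\rho$ on $\mathbb B$ is now a monic factor of $\chi(n,\lambda)$ over $\mathbb C(n)$. By Gauss's lemma its coefficients are polynomials in $n$. They have degree at most $0$, so they are constant. Nondegeneracy forces $\mathbb B=0$.

Theorem 1 now gives density and the decomposition (1). Expanding functions supported at one point in the basis $P_n$ gives (3).

**The $\pi_j$ are constant.** Let $p^j_n$ be the classical polynomials attached to $W_j$ by Proposition 4.1, with a common shift $k$. By (10) and Proposition 4.1(1), there is a fixed $e$ such that, for large $n$,
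$$\pi_j(x)P_n(x)P_n(0)^{-1}=\sum_{|l|\le e}p^j_{n+l}(x)\,\Theta^j_l(n)\tag{11}$$
for some matrices $\Theta_l^j(n)$.

By (9), $\tau_j(n):=p^j_n(k)$ equals $(-a)^n$ or $\big(\frac{-c}{1-c}\big)^n(\beta+2k)_n$. For distinct types, the quotient of two such sequences is not rational.

By the self-duality of Charlier and Meixner polynomials, $p^j_n(y)/\tau_j(n)$ is a polynomial in $n$ for each integer $y\ge k$. Choose $2e+1$ such points for which $\det\big(p^j_{n+l}(y)\big)_{l,y}\ne0$ for one value of $n$. The same then holds for all large $n$. At these points the left side of (11) equals $\pi_j(y)\Phi_y(n)$, which is rational. Hence $\tau_j\Theta^j_l$ is rational.

So the coefficient of $x^{n+i}$ in (11) is $\tau_j(n)^{-1}$ times a rational matrix. For $i>0$ these coefficients sum to zero over $j$, because $\sum\pi_j=I$. By (HI), each of them vanishes. Thus $\deg(\pi_jP_n)\le n$, and $\pi_j$ is constant. As in Theorem 2, we may take $T$ constant.

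**The blocks.** Each $W_j$ is strict and pure. In case (G), strictness and the range condition force $W_j=Rc^x$ on all of $\mathbb N_0$. In every case, $R^{-1}$ has no poles in $\mathbb N_0$. In cases (M) and (G) this gives the second form in the theorem.

In case (C), $R$ is unimodular, and hence positive definite on $\mathbb R$. Every matrix polynomial that is nonnegative on $\mathbb R$ factors as $L^*L$ with $L$ a square matrix polynomial [RR]. Here $L$ must be unimodular. ∎

## 7. Proof of Theorem 4

The three listed families are exactly the pure weights with $N=1$. So sufficiency follows from Theorem 2.

For necessity, it is enough to show that $\mu$ is a weight in our sense after a substitution. Lemmas 2.1 and 2.2 hold for $\mu$ with the same proofs, and $\lambda_n$ is a nonconstant polynomial.

The algebra $\mathcal A$ is a domain closed under adjoints. So $\{k:\mathcal A_k\ne0\}$ is a subgroup of $\mathbb Z$. It is nonzero because $D$ is not a multiplication operator. After rescaling $x$, we may assume that it is $\mathbb Z$.

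Take a nonzero $A\eta\in\mathcal A$, with adjoint $\tilde A\eta^{-1}$. Then $\int A(x)f(x+1)\,d\mu=\int\tilde A^\#(x)f(x)\,d\mu$ for all polynomials $f$. So the formal series $m(t)=\sum_n\frac{t^n}{n!}\int x^nd\mu$ satisfies
$$e^tA(\partial_t)\,m=\tilde A^\#(\partial_t)\,m .$$
The leading coefficient of this differential equation has at most a simple zero at $t=0$. So $0$ is an ordinary or regular singular point, and $m$ converges. Hence $\mu$ has an exponential moment.

Complex measures with an exponential moment are determined by their moments. So the analogue of (4) holds, as an identity of measures, for every homogeneous element of $\mathcal A$.

It follows that, for each $1$-periodic Borel set $\Omega$, the form $\int_\Omega f\bar g\,d\mu$ is invariant. By Lemma 2.2, $\mathbf 1_\Omega\,\mu=\pi\mu$ for a polynomial $\pi$ commuting with $A\eta$. Such a polynomial is constant. So every periodic set is null or conull, and $\mu$ is carried by one coset of $\mathbb Z$. Translate this coset to $\mathbb Z$.

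The masses satisfy $w(x)A(x)=\tilde A^\#(x+1)w(x+1)$. So far out in each direction, $w$ is either identically zero or nowhere zero. If both tails were nonzero, $w(x+1)/w(x)$ would have the same limit in $[0,\infty]$ at $+\infty$ and at $-\infty$. This is incompatible with exponential decay in both directions.

After a reflection and a translation, $\mu$ is therefore a weight, and Theorem 2 applies. ∎

## 8. Proof of Theorem 5

Put $G_m=\operatorname{diag}(p^j_{m-k_j})$ and $F_m=\{v\in\mathbb C^N:v_j=0\text{ if }k_j>m\}$. Then $M=\bigoplus_mG_mF_m$. For $v\in F_m$,
$$xG_mv=G_{m+1}v+G_mB(m)v+G_{m-1}C(m)v,\tag{12}$$
where $B(m)v\in F_m$ and $C(m)v\in F_{m-1}$.

Let $(V^l)_{l\in\mathbb Z}$ be a decreasing filtration of $\mathbb C^N$ such that
$$B(m)V^l\subset V^{l-1},\qquad C(m)V^l\subset V^{l-2}\qquad\text{for all }m,l.\tag{13}$$
By (12), the increasing spaces
$$\tilde M_n=\bigoplus_mG_m(F_m\cap V^{m-n})$$
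satisfy $x\tilde M_n\subset\tilde M_{n+1}$ for all $n\in\mathbb Z$.

**Sufficiency.** Let $V^l$ be spanned by the columns $Q_i$ of $Q$ with $k_i\ge l$. Admissibility gives (13). The vectors $G_mQ_i$ with $k_i\le m\le k_i+n$ form a basis of $\tilde M_n$.

In particular $\tilde M_0=L_QM_0$. So $L_QM_n\subset\tilde M_n$, with equality by dimension. The operator $\operatorname{diag}(\mathcal N_j+k_j)$ is symmetric for $\operatorname{diag}(w_j)$ and acts on $G_mF_m$ as $m$. Its conjugate by $L_Q$ is therefore a second order eigenoperator, with eigenvalues $n+k_i$ on $E_n$.

**Necessity.** By Theorem 1, $TDT^{-1}=\operatorname{diag}(D_j)$. The intersections of $TM_n$ with the $j$-th coordinate axis form the degree filtration up to a shift. So $D_j$ and $D_j^*$ do not raise degrees. Hence $D_jp^j_m=\lambda_j(m)p^j_m$ with nonconstant polynomials $\lambda_j$.

Choose the integers $k_j$ so that any two of the polynomials $\lambda_j(m-k_j)$ which are integer translates of each other coincide. For fixed $d$ and large $n$, the spectra of $TDT^{-1}$ on the spaces $G_m\mathbb C^N$ with $|m-n|\le d$ are then disjoint. Since $TM_n$ is invariant under this operator, (10) gives
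$$TM_n=\bigoplus_mG_m(F_m\cap V_n^{m-n})\qquad(n\text{ large}),$$
where, for a suitable fixed $d$, we have $V_n^l=\mathbb C^N$ for $l<-d$ and $V_n^l=0$ for $l>d$.

From $xM_n\subset M_{n+1}$ and (12) we get $V^l_n\subset V^l_{n+1}$. So $V_n^l=V^l$ is eventually independent of $n$. The $V^l$ decrease because $M_n\subset M_{n+1}$. Equation (12) gives (13) for large $m$, and hence for all $m$, since $B$ and $C$ are polynomials.

Thus $\tilde M_n=TM_n$ for large $n$. Multiplying by a high power of $x$ shows that $\tilde M_n\subset TM_n$ for every $n\ge-1$. In particular $\tilde M_{-1}=0$, which says that $F_m\cap V^{m+1}=0$ for all $m$.

For large $n$ and each $m$, one of $F_m$ and $V^{m-n}$ is all of $\mathbb C^N$. Therefore
$$N(n+1)=\sum_m\big(\dim F_m+\dim V^{m-n}-N\big)=N(n+1)+\sum_m\big(\dim F_m+\dim V^{m+1}-N\big).$$
Every term of the last sum is at most $0$, so $F_m\oplus V^{m+1}=\mathbb C^N$ for all $m$.

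Hence there is a basis with $Q_i\in F_{k_i}\cap V^{k_i}$ that is adapted to both filtrations. The resulting matrix $Q$ is admissible by (13). Finally $L_QM_0=\tilde M_0=TM_0$ by dimension, so $T=L_QT_0$ with $T_0$ constant. ∎
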